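# Dimension-free inference on an empirical optimum without sample splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can one i.i.d. sample be used both to choose the best of $d$ candidates and to certify the choice, at no cost in $d$? Existing guarantees assume a parametric model, pay for the size of the candidate class, or split the sample. We show that none of these is needed. Declare a candidate best if it beats every rival in an unadjusted two-sided paired $t$-test at level $\alpha$. Assuming only a bound on pairwise standardized third moments, we prove that a false declaration has probability at most $\alpha+C\log^2 n/\sqrt n$ for $\alpha\le 0.15$ and every $d\le\infty$. For $d\le e^{cn}$ the remainder is $C/\sqrt n$, which is optimal already for two candidates. Asymptotic validity in every dimension holds exactly when the critical value exceeds one. The same bounds hold for the problem of regions with convex regions in any dimension. We also extend a Gaussian coverage guarantee for the winner's mean to non-Gaussian data.

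## 1 Introduction and results

### 1.1 Motivation

Analysts routinely search through many possible conclusions and then test the most promising one on the data that suggested it. Here are two instances.

**Choosing a model on a shared test set:** Many predictors are scored on the same $n$ examples. After a search over hyperparameters or feature subsets, their number can be exponential in $n$. Does the top scorer have the best expected score?

**The problem of regions:** The space of mean vectors is divided into regions, each standing for a qualitative conclusion (Efron and Tibshirani, 1998). The dimension may far exceed $n$. Does the population mean lie in the same region as the sample mean?

We formalize the first problem and return to the second in Corollary 1. We observe i.i.d. vectors $X_1,\dots,X_n$ with mean $\mu$, where $X_{ij}$ is the score of candidate $j$ on example $i$. The number $d$ of candidates is finite or countably infinite. Our only assumption is that for all $j\ne k$,

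$$E|X_{1j}-X_{1k}|^3\le \rho\,\{E(X_{1j}-X_{1k})^2\}^{3/2}<\infty. \tag{1}$$

For zero–one scores, this says that any two distinct predictors disagree with probability at least $\rho^{-2}$. The dependence among candidates is otherwise arbitrary.

Kim and Ramdas (2024) call a method *dimension-agnostic* if it keeps its asymptotic level however $d$ grows with $n$. They obtain this property by sample splitting. To our knowledge, it was not known whether the empirical optimum can be certified in this sense using the full sample and a critical value that does not grow with $d$. This paper settles that question.

### 1.2 Method and theoretical results

Let $T_{jk}=\sqrt n(\bar X_j-\bar X_k)/\hat\sigma_{jk}$ be the paired $t$-statistic, where $\hat\sigma_{jk}$ is the sample standard deviation of the differences. We set $0/0=0$ and $\pm a/0=\pm\infty$ for $a>0$. Fix $z>0$ and put $\alpha=2(1-\Phi(z))$.

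We *declare $j$ best* if $T_{jk}\ge z$ for all $k\ne j$. The declaration is *false* if $\mu_j\le\mu_k$ for some $k\ne j$. Replacing $z$ by a Student quantile only makes declarations rarer.

**Theorem 1 (Dimension-free error control).** *Assume (1) and let $z>1$. There are constants $c,C>0$, depending only on $z$ and $\rho$, such that for all $n\ge2$ a false declaration has probability at most $\alpha+C\varepsilon_n$. One may take*

$$\varepsilon_n=\begin{cases} n^{-1/2} & \text{if } d\le e^{cn},\\ n^{-1/2}\log^2 n & \text{for every } d\le\infty, \text{ if } z>\sqrt2,\\ n^{-1/4} & \text{for every } d\le\infty.\end{cases}$$

The conditions $z>1$ and $z>\sqrt2$ correspond to $\alpha<0.317\ldots$ and $\alpha<0.157\ldots$. At level $0.05$ the critical value is thus $1.96$ for any number of candidates. A one-sided Bonferroni correction over $10^4$ candidates would use $4.42$. Section 2.1 proves a more general statement, which also covers the selection of a top-$K$ set.

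The theorem is sharp in two respects, both shown in Appendix A. For $z\le1$ and suitable fixed $\rho$, the probability of a false declaration is arbitrarily close to one at every sample size. Also, the remainder $n^{-1/2}$ cannot be improved even when $d=2$.

Our second result explains why multiplicity does no harm. A candidate that stands clear of nearly all its rivals is very likely to come from a short list that does not depend on the data. We prove it in Section 2.2.

**Theorem 2 (Clear winners come from a short list).** *Assume (1), and fix $z>1$, an integer $m\ge1$ and $\varepsilon>0$. There are constants $L,C$, depending only on $z,\rho,m,\varepsilon$, with the following property. For every $n\ge2$, $d$ and distribution, some nonrandom set $\mathcal L$ of at most $L$ candidates satisfies*

$$P\big(\text{some } j\notin\mathcal L \text{ has } T_{jk}<z \text{ for fewer than } m \text{ rivals } k\big)\le \varepsilon+Cn^{-1/4}.$$

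We give two consequences, proved in Section 2.3. For the first, let $X_i\in\mathbb R^p$ have sample covariance $\hat\Sigma$. Consider the Wald ellipsoid calibrated with one degree of freedom,

$$\mathcal W=\{\bar X+n^{-1/2}\hat\Sigma^{1/2}u:\|u\|\le z\}.$$

When $p\ge n$ this ellipsoid is flat, and it may have no chance of covering $\mu$. It can nevertheless certify a region.

**Corollary 1 (The problem of regions).** *Let $z>1$ and let $\Theta_1,\Theta_2,\ldots$ be $d\le\infty$ disjoint open convex subsets of $\mathbb R^p$. Suppose that $E|v^\top(X_1-\mu)|^3\le\rho\,\mathrm{Var}(v^\top X_1)^{3/2}<\infty$ for all $v$. Then, with constants depending only on $z$ and $\rho$,*

$$P(\mathcal W\subset\Theta_j \text{ for some } j \text{ with } \mu\notin\Theta_j)\le\alpha+C\varepsilon_n .$$

The second consequence concerns the winner's curse. Given a vector $\xi$, scales $\sigma_j$ and thresholds $b_1\le b_2\le\cdots$, let $J=\arg\max_j\xi_j$. Let $\hat m$ be the least $m\ge1$ such that fewer than $m$ of the ratios $(\xi_J-\xi_k)/(\sigma_J+\sigma_k)$, $k\ne J$, are below $b_m$. Define $s_m$ by $(2\Phi(s_m)-1)^m=1-\alpha$.

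Shi and Barber (2026, Theorem 4.1) prove the following. For $\alpha\le1/2$ and $\kappa\ge1$ there are thresholds, not depending on $d$, such that $\xi_J\pm s_{\hat m}\sigma_J$ covers $\theta_J$ with probability at least $1-\alpha$ whenever $\xi\sim N(\theta,\Sigma)$, $\Sigma_{jj}\le\sigma_j^2$ and $\max\sigma_j\le\kappa\min\sigma_j$. They leave the extension to sample means as an open question. Raising thresholds only widens the interval, so we may assume $b_1>1$.

**Corollary 2 (Intervals for the winner).** *Compute $J$ and $\hat m$ from $\xi=\sqrt n\bar X$ and the sample standard deviations $\hat\sigma_j$, using these thresholds. For every fixed $M$,*

$$\limsup_{n\to\infty}\ \sup\ P\big(\hat m\le M,\ |\bar X_J-\mu_J|>s_{\hat m}\hat\sigma_J/\sqrt n\big)\le\alpha .$$

*The supremum is over all finite $d$ and all distributions that satisfy (1) and whose standard deviations satisfy $0<\sigma_j\le\kappa\sigma_k$ and $E|X_{1j}-\mu_j|^3\le\rho\sigma_j^3$ for all $j,k$.*

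Corollary 2 answers the coverage part of their question when $\hat m$ is bounded. It does not treat unbounded $\hat m$ or the width of the interval. Theorem 1 also has two limitations. Its constant $C$ comes from a compactness argument and is not explicit. Its guarantee is unconditional, rather than conditional on the selected candidate.

### 1.3 Related work

Gutmann and Maymin (1987) showed that an unadjusted two-sided test verifies the winner among independent location populations. Hung and Fithian (2019) treated exponential families with a Schur-concave carrier, and Goldwasser, Fithian and Hooker (2025) treated independent Gaussians with unequal variances. The closest result to Theorem 1 is Sood (2025, Theorem 2), which gives error at most $\alpha$ for Gaussian data with any known covariance. That guarantee is exact and conditional on the selection, but it needs normality. Its proof compares each selection event with its significant part through the monotonicity of the Mills ratio. Lemma 6 below uses this comparison, in a strict form supplied by Gaussian isoperimetry.

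Gaussian approximation is not available in our setting. The sharp bounds of Chernozhukov, Chetverikov, Kato and Koike (2026) show that approximation over rectangles requires $\log^3d=o(n)$ in the worst case, even for bounded data.

Among nonparametric methods, Kim and Ramdas (2025) build dimension-agnostic confidence sets for the best candidate by sample splitting. Zhang, Lee and Lei (2024) use cross-validation with tuned exponential weights and assume bounded data. Painsky (2026) uses the full sample, with thresholds that grow with $\log d$ or with a Rademacher complexity. He also shows that order $\sqrt{\log d/n}$ is necessary for confidence sets defined by a common threshold. These methods remain informative when there is no clear winner. Theorem 1 shows that certifying a clear winner needs none of their costs.

Our proofs adapt several standard devices: entropy tensorization and one-sided variance bounds for extrema (Boucheron, Lugosi and Massart, 2013), the passage from a logarithmic Sobolev inequality to decay under resampling (Gross, 1975), and the leave-one-out arguments of algorithmic stability (Bousquet and Elisseeff, 2002).

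## 2 Proofs

Let $Z=(Z_1,\dots,Z_n)$ be i.i.d. with law $P$ on any measurable space, and let $\hat E$ denote an empirical mean. A *contrast* is a function $D$ with $ED^2=1$ and $E|D|^3\le\rho$. Write $T_D$ for the $t$-statistic of $D(Z_1),\dots,D(Z_n)$.

For a sample $x$ of any size, $x_{-i}$ is $x$ with its $i$th point deleted, and

$$S_D(x)=\sum_iD(x_i),\quad V_D(x)=\sum_iD(x_i)^2,\quad N_D(x)=\max\{V_D(x),n/2\}^{1/2},\quad R_D=S_D/N_D .$$

For samples of size $n$, elementary algebra gives

$$T_D\ge z\iff S_D\ge r_n\sqrt{V_D}>0,\qquad r_n=z\sqrt{n/(n-1+z^2)}. \tag{2}$$

Fix $z>1$, so that $1<r_n<z$ and $r_n\to z$. Put $\gamma=(z-1)/3$. Unless stated otherwise, constants depend only on $z$ and $\rho$. The constant $C$ may change between lines. The constant $c$ is fixed, and small enough for Lemmas 4 and 5. By enlarging $C$ we may assume that $n$ is large.

We use three standard facts.

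* **(F1)** $P(|\hat Eg-Eg|>\eta)\le 6E|g|^{3/2}\eta^{-3/2}n^{-1/2}$. This follows from von Bahr and Esseen (1965) and Markov's inequality.
* **(F2)** If $0\le g\le D^2$ for a contrast $D$, then $P(\hat Eg<Eg-\eta)\le\exp\{-n\eta^6/(32\rho^4)\}$. Indeed, truncating $g$ at $4\rho^2/\eta^2$ lowers its mean by at most $\eta/2$, and Hoeffding's inequality applies to the truncation.
* **(F3)** The $t$-statistic of $n$ i.i.d. centered variables $W_i$ with variance $\sigma^2$ is within Kolmogorov distance $C_0E|W_1|^3/(\sigma^3\sqrt n)$ of $N(0,1)$, with $C_0$ absolute (Bentkus and Götze, 1996).

### 2.1 Proof of Theorem 1

A *system of claims* consists of a countable set $\mathcal J$, contrasts $D_{jk}=-D_{kj}$ for distinct $j,k\in\mathcal J$, and permutation-invariant events $A_j$ such that $T_{jk}\ge z$ on $A_j$ for all $k\ne j$. Here and below the subscript $jk$ abbreviates $D_{jk}$. The events $A_j$ are disjoint, and we put $\pi_j=P(A_j)$. Any subset of a system is again a system.

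Call claim $j$ *false* if there is also a contrast $D_{j0}$ with $ED_{j0}\le0$ and $T_{j0}\ge z$ on $A_j$. We will show that every system of $d=|\mathcal J|$ false claims satisfies

$$\sum_{j\in\mathcal J}\pi_j\le\alpha+C\varepsilon_n. \tag{3}$$

To obtain Theorem 1, take as claims the false declarations that have positive probability, and normalize the score differences. For top-$K$ selection, declare a $K$-set $I$ when $T_{jk}\ge z$ for all $j\in I$ and $k\notin I$. Two such sets $I,I'$ are compared through one candidate in $I\setminus I'$ and one in $I'\setminus I$, so (3) applies there too.

The proof sorts claims by their probabilities. Lemma 3 removes the exponentially unlikely ones, and Lemma 4 bounds the other unlikely ones. Lemma 6 shows that the total can exceed $\alpha$ only if two claims dominate. Lemma 5 then shows that the remaining claims take at least as much probability from these two as they contribute.

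**Two tools.** Say that $j$ *leads* a sample $x$ if $S_{jk}(x)>0$ for all $k\in\mathcal J\setminus\{j\}$. Say that it *leads firmly* if $S_{jk}(x)>\sqrt{V_{jk}(x)}$ for all such $k$. A sample has at most one leader.

**Lemma 1.**

*(a) If $j$ leads $x$ firmly, then it leads every $x_{-i}$.*

*(b) At most one claim leads some $x_{-i}$ firmly. We call it $\hat\jmath(x)$ when it exists.*

*(c) If $x\in A_j$, then $j$ leads $x$ firmly. If also $r_n>\sqrt2$, then $j$ leads every $x_{-i}$ firmly.*

*Proof.* Part (a) holds because $|D(x_i)|\le\sqrt{V_D(x)}$. For (b), suppose $j$ leads $x_{-i}$ firmly and $k$ leads $x_{-l}$ firmly. By (a), both lead the sample with the points in $\{i,l\}$ deleted, so $j=k$. Part (c) follows from (2) and the inequality $|D(x_i)|+\sqrt{V_D(x_{-i})}\le\sqrt{2V_D(x)}$. ∎

General product spaces satisfy no uniform logarithmic Sobolev inequality. The next lemma is a substitute. For a symmetric function $F$ of $m$ observations, let $\mathcal E(F)=m\,E\,\mathrm{Var}(F\mid Z_1,\dots,Z_{m-1})$.

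**Lemma 2.** *Let $F$ and $H$ be symmetric $[0,1]$-valued functions of $m$ and $m-1$ observations, with $F(x)\le H(x_{-i})$ for all $x,i$. If $K\ge8$ and $EF^2\le\delta\le K^{-5}$, then*

$$EF^2\le\frac2K\,EH+\frac{8\log K}{\log(1/\delta)}\,\mathcal E(F).$$

*Proof.* Assume $a=EF^2>0$. Let $\mathcal F_t=\sigma(Z_1,\dots,Z_t)$, $M_t=E[F^2\mid\mathcal F_t]$ and $H_t=E[H(Z_1,\dots,Z_{m-1})\mid\mathcal F_t]$. The hypothesis with $i=t+1$ gives $M_{t+1}\le H_t$.

Let $\tau$ be the first $t<m$ with $M_t\le H_t/K$, and let $\tau=m$ if there is none. Optional stopping gives $E[M_\tau;\tau<m]\le EH/K$. On $\{t<\tau\}$, the ratio $Y=M_{t+1}/M_t$ lies in $[0,K]$ and has conditional mean one.

We use the usual comparison of relative entropy with Hellinger distance,

$$y\log y-y+1\le(2+\log_+y)(\sqrt y-1)^2 .$$

To check it, put $y=u^2$. The right side minus the left vanishes at $u=1$. Its derivative is $4(u-1-u\log u)\le0$ for $u<1$, and $4(u-1-\log u)+2(u-1)^2/u\ge0$ for $u>1$.

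Put $\varphi(x)=x\log(x/a)-x+a\ge0$. A nonnegative $Y$ with mean one satisfies $E(\sqrt Y-1)^2\le2\mathrm{Var}\sqrt Y$. Hence, on $\{t<\tau\}$,

$$E[\varphi(M_{t+1})-\varphi(M_t)\mid\mathcal F_t]=M_tE[Y\log Y\mid\mathcal F_t]\le4\log K\cdot\mathrm{Var}(\sqrt{M_{t+1}}\mid\mathcal F_t).$$

Let a prime denote resampling of $Z_{t+1}$. The triangle inequality in $L^2$ gives

$$E\,\mathrm{Var}(\sqrt{M_{t+1}}\mid\mathcal F_t)=\tfrac12E\big(\sqrt{M_{t+1}}-\sqrt{M'_{t+1}}\big)^2\le\tfrac12E(F-F')^2=\mathcal E(F)/m .$$

Summing over $t$ yields $E\varphi(M_\tau)\le4\log K\cdot\mathcal E(F)$.

On the event $\{\tau=m,\ F>1/K\}$ we have $\varphi(M_\tau)\ge M_\tau\log\{1/(eK^2\delta)\}\ge\frac12M_\tau\log(1/\delta)$. The integral of $M_\tau$ over this event is at least $a-EH/K-EF/K\ge a-2EH/K$. Combining the two bounds proves the lemma. ∎

**Exponentially unlikely claims.** There may be so many of these that their sample variances cannot be controlled uniformly. We rely on Lemma 1 instead.

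**Lemma 3.** *If $\pi_j\le e^{-cn}$ for every claim in a system, then $\sum_j\pi_j\le Cn^{-1/4}$. If $z>\sqrt2$, then $\sum_j\pi_j\le Cn^{-1/2}\log^2n$.*

*Proof.* Let $u_{j,m}=P(A_j\mid Z_1,\dots,Z_m)$ and $a_m=\sum_jEu_{j,m}^2$. Then $Eu_{j,m}^2\le e^{-cn}$ and $\mathcal E(u_{j,m})=m(Eu_{j,m}^2-Eu_{j,m-1}^2)$. By Lemma 1, we may apply Lemma 2 to $u_{j,m}$ with $K=n$ and

$$H_j(y)=P\{j\text{ leads }(y,Z_{m+1},\dots,Z_n)\}.$$

Since $\sum_jEH_j\le1$, this gives $a_m\le2/n+\beta(a_m-a_{m-1})$, where $\beta=8c^{-1}\log n$. Equivalently,

$$a_{m-1}-2/n\le(1-1/\beta)(a_m-2/n).$$

Now fix $s=\lceil\beta\log n\rceil\le C\log^2n$ and $m=n-s$. Iterating from $a_n\le1$ gives $a_m\le3/n$.

Let $x,y,y'$ be independent samples of sizes $m,s,s$. Let $\mathcal C$ be the event that, for some $j\ne k$,

$$(x,y)\in A_j,\qquad (x,y')\in A_k,\qquad S_{jk}(x)\le0 .$$

On $\mathcal C$ we write $(j,k)$ for this unique random pair. Exchanging $y$ and $y'$ reverses the sign of $S_{jk}(x)$. Therefore

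$$\Big(\sum_j\pi_j\Big)^2\le E\Big(\sum_ju_{j,m}\Big)^2\le 3/n+2P(\mathcal C). \tag{4}$$

Call a point *active* if $|D_{jk}|\ge1/2$ there, and let $M$ count the active points of $x$. On $\mathcal C$, Lemma 1(c) gives $S_{jk}(y)\ge\sqrt{V_{jk}(x)}\ge\sqrt M/2$. By Hölder's inequality,

$$M^{3/2}\le8s^2\sum_{i=1}^s|D_{jk}(y_i)|^3. \tag{5}$$

We claim that for $v\ge1$,

$$E[|D_{jk}(y_i)|^3;\mathcal C]\le\rho,\qquad P(\mathcal C,M\le v)\le Cv/n, \tag{6}$$

and that, if $r_n>\sqrt2$,

$$E[|D_{jk}(y_i)|^3;\mathcal C,M\le v]\le Cv/n. \tag{7}$$

On $\mathcal C$, the claims $j$ and $k$ are the leaders of $(x,y_{-i})$ and $(x,y')$. These leaders are independent of $y_i$, which proves the first bound in (6).

For the second bound, draw one more independent point $w$ and put $x^+=(x,w)$. Every contrast satisfies $3/4\le\rho^{2/3}P(|D|\ge1/2)^{1/3}$. So, given $(x,y,y')\in\mathcal C$, the point $w$ is active with probability at least $p_0=27/(64\rho^2)$.

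On $\mathcal C$ we have $(j,k)=(\hat\jmath(x^+,y),\hat\jmath(x^+,y'))$. Use the right side to define active points whenever its two entries exist and differ, and let no point be active otherwise. This definition is symmetric in the points of $x^+$. Let $M^+$ count the active ones. By exchangeability,

$$p_0P(\mathcal C,M\le v)\le P(w\text{ is active},\ M^+\le v+1)\le\frac{v+1}{m+1}.$$

This completes (6). For (7), repeat the argument with the pair $(\hat\jmath(x^+,y_{-i}),\hat\jmath(x^+,y'))$. By Lemma 1(c) this pair also equals $(j,k)$ on $\mathcal C$. It does not involve $y_i$, so integrating out $y_i$ first costs at most a factor $\rho$.

By (5) and (6), $P(\mathcal C)\le Cv/n+8\rho s^3v^{-3/2}$. With $v=\sqrt n$ this is at most $Cn^{-1/2}$. If $z>\sqrt2$, then (5) and (7) give

$$P(\mathcal C,\ v/2<M\le v)\le Cs^3v^{-1/2}/n .$$

Sum this over $v=2s^2,4s^2,\ldots$ and use (6) for $M\le s^2$. The result is $P(\mathcal C)\le Cs^2/n$. Both assertions now follow from (4). ∎

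**Unlikely claims.** For a finite system, let $\Gamma_j$ be the set of samples $y$ of size $n-1$ with $R_{jk}(y)>\gamma$ for all $k\in\mathcal J\setminus\{j\}$. These sets are disjoint. For $\mathcal J'\subset\mathcal J$, define

$$U(\mathcal J')=\{Z_{-i}\in\Gamma_j\text{ for some } i\le n \text{ and some } j\in\mathcal J'\}.$$

**Lemma 4.** *For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property. If $|\mathcal J|\le e^{cn}$ and $\pi_j\le\delta(\varepsilon)$ for all $j\in\mathcal J'$, then*

$$\sum_{j\in\mathcal J'}\pi_j\le\varepsilon P(U(\mathcal J'))+Cn^{-1/2}.$$

*Proof.* Let $h$ equal $0$ on $(-\infty,1+\gamma]$, equal $1$ on $[1+2\gamma,\infty)$, and be linear in between. We first check that

$$|h(R_D(x))-h(R_D(x_{-i}))|\le Cq,\qquad q=|D(x_i)|/N_D(x). \tag{8}$$

We may assume $q\le1/2$. Then

$$R_D(x)=\theta R_D(x_{-i})\pm q,\qquad \theta=N_D(x_{-i})/N_D(x)\in[1-q,1]. \tag{9}$$

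The function $h$ is Lipschitz, and $h(\theta t)=h(t)$ unless $0\le t\le2z$. This gives (8).

Put $F_j=\min_{k\in\mathcal J\setminus\{j\}}h(R_{jk})$ for samples of size $n$ or $n-1$, with an empty minimum equal to $1$. If $F_j(x)>0$, then $j$ leads $x$ firmly. If moreover $x$ has size $n$, then $S_{jk}(x_{-i})>\gamma N_{jk}(x)$ for all $k$, so every $x_{-i}$ lies in $\Gamma_j$.

By Lemma 1(b), the events $B_j=\{F_j(Z_{-i})>0\text{ for some }i\}$ are disjoint. Hence the numbers $w_j=P(Z_{-n}\in\Gamma_j)+P(B_j)$ satisfy

$$\sum_{j\in\mathcal J'}w_j\le2P(U(\mathcal J')),\qquad EF_j^2\le w_j .$$

Next we bound $\mathcal E(F_j)\le nE(F_j(Z)-F_j(Z_{-n}))^2$, treating the two signs separately. First let $k$ attain the minimum in $F_j(Z_{-n})$. It is independent of $Z_n$, so (8) gives

$$nE(F_j(Z)-F_j(Z_{-n}))_+^2\le C\,E[D_{jk}(Z_n)^2;Z_{-n}\in\Gamma_j]=CP(Z_{-n}\in\Gamma_j).$$

Then let $k$ attain the minimum in $F_j(Z)$. By symmetry and (8),

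$$nE(F_j(Z_{-n})-F_j(Z))_+^2=E\sum_i(F_j(Z_{-i})-F_j(Z))_+^2\le C\,E[V_{jk}/N_{jk}^2;B_j]\le CP(B_j).$$

Thus $\mathcal E(F_j)\le Cw_j$.

Apply Lemma 2 with $H=1_{\Gamma_j}$, choosing first $K$ large and then $\delta_1$ small in terms of $\varepsilon$. It shows that $EF_j^2\le\varepsilon w_j/2$ whenever $EF_j^2\le\delta_1$. Set $\delta(\varepsilon)=\varepsilon\delta_1/2$. If instead $EF_j^2>\delta_1$ and $j\in\mathcal J'$, then $\pi_j\le\delta(\varepsilon)\le\varepsilon w_j/2$.

Let $G$ be the event that $V_{jk}\ge n/2$ for all pairs. By (F2), $P(G^c)\le Cn^{-1/2}$ if $c$ is small. For large $n$ we have $r_n\ge1+2\gamma$, so $F_j=1$ on $A_j\cap G$. In both cases above, therefore, $P(A_j\cap G)\le\varepsilon w_j/2$. Summing over $\mathcal J'$ finishes the proof. ∎

**Rivals that spoil a significant comparison.** The next lemma shows that if some rival is often ahead, then rivals often block a declaration that would otherwise be made.

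**Lemma 5.** *Let $D$ be a contrast with $\sqrt n|ED|\le1$, and let $\mathcal D$ be a set of at most $e^{cn}$ contrasts. Put $\mathcal M=\{T_D\ge z,\ \min_{D'\in\mathcal D}T_{D'}<z\}$. Then*

$$P\Big(S_D\ge0,\ \min_{D'\in\mathcal D}R_{D'}<-\gamma/2\Big)\le CP(\mathcal M)+Cn^{-1/2}.$$

*Proof.* Let $\eta>0$ be a small constant, chosen below, and let $n$ be large in terms of $\eta$. The constants in $O(\cdot)$ do not depend on $\eta$.

Put $\tilde D=D1\{|D|\le\eta\sqrt n\}$ and $Y=\tilde D-E\tilde D$. Then $|E\tilde D|\le2n^{-1/2}$, and

$$|Y|\le2\eta\sqrt n,\qquad 1-\eta\le EY^2\le1,\qquad E[YD]\ge1-\eta,\qquad E|Y|^3\le8\rho .$$

By Cauchy–Schwarz, $EY_+=EY_-\ge(EY^2)^2/(2E|Y|^3)\ge1/(64\rho)$.

Call a sample $x$ *good* if the following hold.

1. $\max_i|D(x_i)|\le\eta\sqrt n$.
2. The empirical means of $Y_-$, $Y_-^2$, $Y_-D$ and $D^2$ are within $\eta$ of their expectations.
3. Every $D'\in\mathcal D$ has $V_{D'}\ge n/2$ and $\hat E[D'^21\{Y>0\}]\ge E[D'^21\{Y>0\}]-\eta$.

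By Markov's inequality, (F1) and (F2), a sample fails to be good with probability at most $C_\eta n^{-1/2}$, provided $c$ is small in terms of $\eta$.

Samples in the event of the lemma that have $T_D\ge z$ already lie in $\mathcal M$. Let $\Omega$ be the set of good samples in that event with $T_D<z$. It suffices to prove $P(\Omega)\le CP(\mathcal M)$.

Put $b=z+\gamma/4$. Form a sample $y$ from $x$ as follows. Independently for each $i$, with probability $bY_-(x_i)/\sqrt n$, replace $x_i$ by a draw from the law $Y_+P/EY_+$. If $x\sim P^n$, then $y$ is i.i.d. with density $1+bY/\sqrt n$ relative to $P$.

Fix $x\in\Omega$, and choose one $D'\in\mathcal D$ with $R_{D'}(x)<-\gamma/2$. Let $\lambda=\hat EY_-/EY_-=1+O(\eta)$. Conditionally on $x$, for a function $g$,

$$E\sum_i\{g(y_i)-g(x_i)\}=b\sqrt n\,(\lambda E[Y_+g]-\hat E[Y_-g]), \tag{10}$$

$$E\sum_{i\text{ replaced}}\{g(y_i)^2+g(x_i)^2\}\le2b\eta n\,(\lambda Eg^2+\hat Eg^2). \tag{11}$$

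For $g\in\{D,D'\}$, the right side of (11) is $O(\eta V_g(x))$. For $g=Y$, every summand in (10) is nonnegative and the expectation is $O(\sqrt n)$. Also $\sum_iY(x_i)\le(2z+2)\sqrt n$, because $x$ is good and $T_D(x)<z$. By the inequalities of Chebyshev and Markov, the following hold together with conditional probability at least $1/2$:

* for $g\in\{D,D'\}$, $S_g(y)$ is within $O(\sqrt{\eta V_g(x)})$ of its conditional mean;
* for $g\in\{D,D'\}$, $V_g(y)=(1+O(\eta))V_g(x)$;
* $\sum_iY(y_i)\le C\sqrt n$.

For $g=D$, the expectation (10) is at least $b\sqrt n(1-O(\eta))$. For $g=D'$, Cauchy–Schwarz and goodness bound it above by

$$b\sqrt n\,\big(\lambda^2EY_+^2+\hat EY_-^2\big)^{1/2}\big(E[D'^21\{Y>0\}]+\hat E[D'^21\{Y\le0\}]\big)^{1/2}\le b(1+O(\eta))\sqrt{V_{D'}(x)} .$$

So on the event of probability at least $1/2$,

$$\frac{S_D(y)}{\sqrt{V_D(y)}}\ge z+\frac\gamma4-O(\sqrt\eta),\qquad \frac{S_{D'}(y)}{\sqrt{V_{D'}(y)}}\le z-\frac\gamma4+O(\sqrt\eta).$$

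Fix $\eta$ small enough that, by (2), these inequalities imply $y\in\mathcal M$ for large $n$.

The density of $y$ relative to $P^n$ is at most $\exp\{b\sum_iY(y_i)/\sqrt n\}$. It is therefore at most $e^{bC}$ wherever $\sum_iY(y_i)\le C\sqrt n$. We conclude that $\frac12P(\Omega)\le e^{bC}P(\mathcal M)$. ∎

**Reduction to two claims.** From now on all claims are false. Label them so that $\pi_1\ge\pi_2\ge\cdots$, padding the sequence with zeros.

**Lemma 6.** *For every $\delta>0$ there is $n_0$ with the following property. If $n\ge n_0$, $|\mathcal J|\le e^{cn}$ and $\sum_j\pi_j>\alpha$, then $\pi_2>0$, $\pi_3\le\delta$ and $\sqrt n|ED_{12}|\le1$.*

*Proof.* Otherwise, take a sequence of counterexamples with $n\to\infty$. Pass to a subsequence along which $\pi_j\to p_j$ for every $j$. Since $\pi_j\le1/j$, Lemma 4 gives $\sum_{j\ge1/\delta(\varepsilon)}\pi_j\le\varepsilon+o(1)$ for every $\varepsilon$. Hence $\sum_jp_j\ge\alpha$.

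Fix $m$ with $p_m>0$. Consider the contrasts $D_{jk}$ with $1\le j\le m$, $0\le k\le m$ and $k\ne j$. By Chebyshev's inequality their drifts $\sqrt nED_{jk}$ are bounded below, since $p_j>0$. They are also bounded above, by antisymmetry and because $ED_{j0}\le0$.

By Lyapunov's theorem and (F1), the statistics $T_{jk}$ converge jointly along a further subsequence to Gaussian variables $\xi_{jk}$ of variance one. These satisfy $\xi_{jk}=-\xi_{kj}$ for $k\ge1$, and $E\xi_{j0}\le0$.

Let $f_j=\min_k\xi_{jk}$. This is a $1$-Lipschitz function of a standard Gaussian vector, and $p_j\le P(f_j\ge z)\le\alpha/2$. The Gaussian isoperimetric inequality (Borell, 1975) says that the open $z$-neighborhood of a set of measure $p$ has measure at least $\Psi(p)=\Phi(\Phi^{-1}(p)+z)$. Thus $P(f_j>0)\ge\Psi(p_j)$. The events $\{f_j>0\}$ are disjoint and $m$ was arbitrary, so $\sum_j\Psi(p_j)\le1$.

Monotonicity of the Mills ratio implies that $\Psi(p)/p$ is strictly decreasing. Its value at $p=\alpha/2$ is $1/\alpha$. Hence

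$$1\ge\sum_j\Psi(p_j)\ge\sum_jp_j/\alpha\ge1,$$

and equality forces every nonzero $p_j$ to be $\alpha/2$. So $p_1=p_2=\alpha/2$ and $p_3=0$.

Both $P(\xi_{12}\ge z)$ and $P(\xi_{12}\le-z)$ are then at least $\alpha/2$, which forces $E\xi_{12}=0$. All three conclusions thus hold far along the subsequence, a contradiction. ∎

**Proof of (3).** First suppose $|\mathcal J|\le e^{cn}$. Let $\varepsilon$ be a small constant, chosen below. By Lemma 6 we may assume that $\pi_2>0$, that $\pi_3\le\delta(\varepsilon)$, and that $\nu=\sqrt nED_{12}$ satisfies $|\nu|\le1$. Put

$$\Delta=\alpha-\pi_1-\pi_2,\qquad \ell=P(|T_{12}|\ge z)-\pi_1-\pi_2\ge0 .$$

Each claim has $\pi_j\le P(T_{j0}\ge z)\le\alpha/2+Cn^{-1/2}$. This follows from (F3) if $ED_{j0}\ge-1/2$, and from Chebyshev's inequality otherwise.

Next, $T_{12}$ is the centered $t$-statistic plus $\nu/\hat\sigma$, where $\hat\sigma$ is the sample standard deviation of $D_{12}$. By (F1), $\hat\sigma\in[1/2,2]$ except with probability $Cn^{-1/2}$. So by (F3), one of $\pi_1,\pi_2$ is at most $1-\Phi(z+|\nu|/2)+Cn^{-1/2}$. It follows that $|\nu|\le C_1\Delta+Cn^{-1/2}$ for a constant $C_1>0$. In the same way, $P(|T_{12}|\ge z)\le\alpha+C|\nu|+Cn^{-1/2}$. Together these give a constant $C_2>0$ with

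$$\ell\le C_2\Delta+Cn^{-1/2}. \tag{12}$$

Let $U=U(\{j\ge3\})$. If $Z_{-i}\in\Gamma_j$, then $j$ is determined by $Z_{-i}$, and so is independent of $Z_i$. If in addition $|D_{j1}(Z_i)|$ and $|D_{j2}(Z_i)|$ are at most $\eta'\sqrt n$ for a small constant $\eta'$, then (9) gives

$$R_{1j}(Z)<-\gamma/2,\qquad R_{2j}(Z)<-\gamma/2 .$$

Summed over $i$, the exceptions have probability at most $2n\rho/(\eta'\sqrt n)^3\le Cn^{-1/2}$.

Split according to the sign of $S_{12}$. Apply Lemma 5 to $D_{12}$ and $\{D_{1j}:j\ge3\}$, and then to $D_{21}$ and $\{D_{2j}:j\ge3\}$. The two events $\mathcal M$ lie in $\{T_{12}\ge z\}\setminus A_1$ and $\{T_{21}\ge z\}\setminus A_2$, whose probabilities sum to $\ell$. Hence $P(U)\le C_3\ell+Cn^{-1/2}$.

The constants $C_2$ and $C_3$ do not depend on $\varepsilon$, so we may choose $\varepsilon=1/(C_2C_3)$. Lemma 4 and (12) give

$$\sum_{j\ge3}\pi_j\le\ell/C_2+Cn^{-1/2}\le\Delta+Cn^{-1/2}.$$

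That is, $\sum_j\pi_j\le\alpha+Cn^{-1/2}$.

In an arbitrary system, at most $e^{cn}$ claims have $\pi_j>e^{-cn}$. Apply the bound just proved to these, and Lemma 3 to the rest. This proves (3), and with it Theorem 1. ∎

### 2.2 Proof of Theorem 2

Lemmas 3 and 4 do not require the claims to be false. Splitting at $e^{-cn}$ as above, we find that every system satisfies

$$\sup_j\pi_j\le\delta(\varepsilon')\quad\Longrightarrow\quad\sum_j\pi_j\le\varepsilon'+Cn^{-1/4}. \tag{13}$$

We reduce the theorem to (13) by discarding candidates at random.

Let $E_j$ be the event that $T_{jk}<z$ for fewer than $m$ rivals $k$. In each pair of candidates, at least one fails to beat the other. So if $N$ of the events $E_j$ occur, then $\binom N2\le N(m-1)$, and hence $N<2m$. Therefore $\sum_jP(E_j)\le2m$. Put $\varepsilon'=\varepsilon/(em)$ and $\mathcal L=\{j:P(E_j)>\delta(\varepsilon')\}$. This set has at most $2m/\delta(\varepsilon')$ elements.

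Form $\mathcal J$ by keeping each candidate outside $\mathcal L$ independently with probability $1/m$. For $j\in\mathcal J$, let

$$A_j=E_j\cap\{T_{jk}\ge z\text{ for all }k\in\mathcal J\setminus\{j\}\}.$$

After we drop the claims of probability zero, this is a system to which (13) applies.

For fixed data in $E_j$, with $j\notin\mathcal L$, the chance that $j$ is kept and all its close rivals are discarded is at least $m^{-1}(1-1/m)^{m-1}\ge1/(em)$. Averaging (13) over $\mathcal J$ gives

$$\sum_{j\notin\mathcal L}P(E_j)\le em(\varepsilon'+Cn^{-1/4}),$$

which proves the theorem. ∎

### 2.3 Proofs of Corollaries 1 and 2

*Corollary 1.* Take as claims the regions with $\mu\notin\Theta_j$ for which $A_j=\{\mathcal W\subset\Theta_j\}$ has positive probability. By the separation theorem, there are affine functions $D_{jk}=-D_{kj}$ that are positive on $\Theta_j$ and negative on $\Theta_k$. There are also affine functions $D_{j0}$ that are positive on $\Theta_j$ and have $D_{j0}(\mu)\le0$.

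The minimum of an affine function $D$ over $\mathcal W$ is $\hat ED-z\hat\sigma_D/\sqrt n$. Thus $T_{jk}\ge z$ and $T_{j0}\ge z$ on $A_j$. Moreover,

$$\|D\|_3\le\rho^{1/3}\,\mathrm{sd}(D)+|ED|\le\sqrt2\,\rho^{1/3}\|D\|_2 .$$

After normalization, (3) applies with $2^{3/2}\rho$ in place of $\rho$. ∎

*Corollary 2.* Take a sequence of distributions approaching the limit superior, and fix $\varepsilon>0$. Since $\hat\sigma_{Jk}\le\hat\sigma_J+\hat\sigma_k$, the event $\{\hat m\le M\}$ implies that $T_{Jk}<b_1$ for fewer than $M$ rivals. By Theorem 2, we may assume $J\in\mathcal L$ at a cost of $\varepsilon+o(1)$, where $|\mathcal L|$ is bounded.

Pass to a subsequence along which the winning probabilities of the members of $\mathcal L$ converge, and discard the members whose limit is zero. Rescale so that $1\le\sigma_j\le\kappa$. By Chebyshev's inequality, the differences $\sqrt n(\mu_j-\mu_k)$ among the remaining members are bounded. After a common translation and along a further subsequence, $(\sqrt n\bar X_j,\sqrt n\mu_j,\hat\sigma_j)_{j\in\mathcal L}$ converges in law to $(\xi_j,\theta_j,\sigma_j)_{j\in\mathcal L}$, where $\xi\sim N(\theta,\Sigma)$ and $\Sigma_{jj}=\sigma_j^2$.

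Deleting losing candidates cannot increase $\hat m$. So a failure of coverage implies the following event within $\mathcal L$: for some $j$ and some $m\le M$, coordinate $j$ is maximal, fewer than $m$ of its ratios are below $b_m$, and $|\xi_j-\theta_j|\ge s_m\sigma_j$. This event is closed.

In the Gaussian limit, equality in the last inequality has probability zero. Two coordinates tie with positive probability only if they are identical, so tie-breaking is immaterial. The event therefore has limiting probability at most $\alpha$, by the portmanteau theorem and the theorem of Shi and Barber. Letting $\varepsilon\to0$ finishes the proof. ∎

## References

* von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36, 299–303.
* Bentkus, V. and Götze, F. (1996). The Berry–Esseen bound for Student's statistic. *Ann. Probab.* 24, 491–503.
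* Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30, 207–216.
* Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press.
* Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. *J. Mach. Learn. Res.* 2, 499–526.
* Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
* Efron, B. and Tibshirani, R. (1998). The problem of regions. *Ann. Statist.* 26, 1687–1718.
* Goldwasser, J., Fithian, W. and Hooker, G. (2025). Gaussian rank verification. arXiv:2501.14142.
* Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* 97, 1061–1083.
* Gutmann, S. and Maymin, Z. (1987). Is the selected population the best? *Ann. Statist.* 15, 456–461.
* Hung, K. and Fithian, W. (2019). Rank verification for exponential families. *Ann. Statist.* 47, 758–782.
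* Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30, 683–711.
* Kim, I. and Ramdas, A. (2025). Locally minimax optimal confidence sets for the best model. arXiv:2503.21639.
* Painsky, A. (2026). Inferring the winner among dependent binomials. arXiv:2612.20565.
* Shi, K. and Barber, R. F. (2026). Adapting to effective multiplicity in the winner's curse problem. arXiv:2612.38403.
* Sood, A. (2025). Powerful rank verification for multivariate Gaussian data with any covariance structure. arXiv:2503.01065.
* Zhang, T., Lee, H. and Lei, J. (2024). Winners with confidence: discrete argmin inference with an application to model selection. arXiv:2408.02060.

## Appendix A: Sharpness of Theorem 1

### A.1 Critical values of at most one

Let $0<z\le1$, so that $r_n\le1$ in (2). Let $q$ be prime, and draw the examples uniformly from $\mathbb F_q^{n+1}$. Take one candidate for each hyperplane through the origin. It scores $1$ on examples in its hyperplane and $0$ elsewhere.

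All means equal $1/q$, so every declaration is false. Two candidates disagree with probability $2(q-1)/q^2\ge1/q$, so (1) holds with $\rho=\sqrt q$ for every $n$.

The $n$ examples are linearly independent with probability at least

$$1-\sum_{i=0}^{n-1}q^{i-n-1}\ge1-\frac1{q(q-1)} .$$

In that case they span one hyperplane $j$, and every other hyperplane $k$ misses at least one of them. For the unnormalized score difference, $S_{jk}=V_{jk}\ge1$. Hence $S_{jk}\ge r_n\sqrt{V_{jk}}>0$, and $j$ is declared best. The probability of a false declaration is therefore at least $1-1/\{q(q-1)\}$ for every $n\ge2$.

### A.2 The remainder for two candidates

Let $d=2$, and let the score difference be $\pm1$ with equal probabilities. Then $\rho=1$. Writing $S$ for the sum of the differences, a false declaration occurs exactly when $|S|\ge r_n\sqrt n$.

The sequence $r_n\sqrt n$ tends to infinity with increments tending to zero. So for infinitely many even $n$, some even integer $k$ lies in $[r_n\sqrt n,\ r_n\sqrt n+\frac12]$. The continuity-corrected normal approximation to the symmetric binomial law gives

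$$P(S\ge k)=1-\Phi\{(k-1)/\sqrt n\}+o(n^{-1/2}).$$

Since $r_n=z+O(1/n)$, the probability of a false declaration along these $n$ is at least $\alpha+\{\Phi'(z)-o(1)\}\,n^{-1/2}$.
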